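\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cc}{\mathfrak C_c}
\DeclareMathOperator{\Bis}{Bis}

\begin{document}

\title[Optimal norm estimates for twisted \'etale groupoids]{Optimal norm estimates for twisted \'etale groupoids: universality of Hahn's algebra and interpolation on $L^p$-spaces}
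\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hahn's $I$-norm is the largest norm on the convolution algebra of a twisted \'etale groupoid that agrees with the supremum norm on open bisections. So Hahn's algebra is an inverse semigroup crossed product, and $I$-norm contractivity, previously known on Hilbert and $L^p$-spaces, holds in all Banach algebras.

We also sharpen the $L^p$-estimate of Bardadyn, Kwa\'sniewski and McKee. The full $L^p$-norms are computed on a single measure space and satisfy the Riesz--Thorin inequality for all pairs of exponents. For non-negative functions they are given exactly by a weighted Schur test. On real $L^p$-spaces the estimate fails without a positivity assumption, which answers a question of these authors. It holds with the extra factor $2^{|1-2/p|}$, and this factor is optimal.

The groupoids need not be Hausdorff or second countable.
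\end{abstract}

\maketitle

\section{Introduction}

There are two customary ways to decide which representations of the convolution algebra $\Cc(\G,\LL)$ of a twisted \'etale groupoid are admissible. The older one \cite{Hahn}, \cite{Renault}, used for $L^p$-operator algebras in \cite{GL}, requires contractivity in the \emph{$I$-norm} $\|f\|_I=\max\{\|f\|_{d_*},\|f\|_{r_*}\}$, where
\[
\|f\|_{d_*}=\sup_{x}\sum_{d(\gamma)=x}|f(\gamma)|,\qquad
\|f\|_{r_*}=\sup_{x}\sum_{r(\gamma)=x}|f(\gamma)|.
\]
The other one only asks that a section supported on an open bisection acts with norm at most its supremum norm. For $*$-representations the second condition is automatic, and the first was deduced from it in increasing generality in \cite{Sims}, \cite{CZ}, \cite{BKM}. Neshveyev \cite{Nesh} has recently given a shorter proof, based on direct integrals.

Bardadyn, Kwa\'sniewski and McKee \cite{BKM} built a Banach algebra theory on the second condition. It defines a universal norm $\|\cdot\|_{\max}\geq\|\cdot\|_I$, and their disintegration theorem identifies completions of this kind with inverse semigroup crossed products. From it they derive the estimate
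\begin{equation}\label{eq:BKM}
\|\psi(f)\|\leq\|f\|_{d_*}^{1/p}\|f\|_{r_*}^{1/q}\leq\|f\|_I,\qquad 1/p+1/q=1,
\end{equation}
for representations $\psi$ on $L^p$-spaces \cite[Theorem 5.5]{BKM}. For real scalars and $p\neq2$ they assume that non-negative functions on the unit space $X$ act as positive operators, and they ask whether this is needed \cite[Remark 5.6]{BKM}.

All these proofs of the $I$-norm bound use the geometry of the underlying space. Accordingly, in \cite{BKM} and its sequel \cite{BKM2} the completions $F(\G,\LL)$ and $F_I(\G,\LL)$ in $\|\cdot\|_{\max}$ and $\|\cdot\|_I$ are two separate algebras. Our first main result (Theorem~\ref{thm:hahn}) is that they are the same:
\[
\|f\|_{\max}=\|f\|_I\qquad\text{for all }f\in\Cc(\G,\LL).
\]
Thus the two notions of admissibility agree in every Banach algebra, and the disintegration theorem applies to Hahn's algebra itself. For matrices this is a form of the Birkhoff--von Neumann theorem. We deduce it from a version of Egerv\'ary's theorem \cite{Eg} for Borel bisections, which we prove by running the auction algorithm of Bertsekas \cite{Bert} with measures as prices. Closely related results on standard Borel spaces are the approximate Birkhoff--von Neumann theorem of P\u{a}unescu--R\u{a}dulescu \cite{PR}, the approximate K\H{o}nig line colouring theorem of Greb\'{\i}k \cite{Gr}, and the min--max theorems in \cite{BIS}. Our argument is independent of these and needs no countability.

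Next we turn to the norms $\|\cdot\|_{L^p}$ of the full $L^p$-operator algebras $F^p(\G,\LL)$. The first inequality in \eqref{eq:BKM} interpolates between $p=1$ and $p=\infty$. We show (Theorem~\ref{thm:RT}) that all full norms are attained simultaneously on one measure space, so that
\[
\|f\|_{L^p}\leq\|f\|_{L^{p_0}}^{1-\theta}\|f\|_{L^{p_1}}^{\theta},\qquad
\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},
\]
for all $p_0,p_1\in[1,\infty]$. For groups, Elki\ae r \cite{El} interpolated the symmetrized universal norms by means of Stein's theorem and the Gaussian functor. We borrow the Gaussian step and adapt it to twisted groupoids. Stein's theorem is replaced by Maharam's skew product \cite{Mah}, which was used to compare group actions on different $L^p$-spaces in \cite{MS}. We also obtain (Theorem~\ref{thm:schur}) the weighted estimate
\[
\|f\|_{L^p}\leq\inf_{\tau}\|\tau^{1/q}f\|_{d_*}^{1/p}\|\tau^{-1/p}f\|_{r_*}^{1/q},
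\]
and prove that it is an equality when there is no twist and $f\geq0$. For matrices this is the Schur test and its converse, cf.\ \cite{Pis}.

Our last main result answers the question about real scalars. Estimate \eqref{eq:BKM} is false without positivity for every $p\neq2$, even for $2\times2$ matrices. But every representation on a real $L^p$-space satisfies
\[
\|\psi(f)\|\leq2^{|1/p-1/q|}\|f\|_{L^p},
\]
and the constant is optimal for every $p$ (Theorem~\ref{thm:real} and Example~\ref{ex:sharp}). For representations of $F(\G,\LL)$ the constant is $1$ if all orbits have at least three points.

Section~\ref{sec:prelim} fixes notation and discusses Borel extensions. Hahn's algebra is treated in Section~\ref{sec:hahn}, the full $L^p$-norms in Section~\ref{sec:interp}, and real $L^p$-spaces in Section~\ref{sec:real}.

\section{Representations and their Borel extensions}\label{sec:prelim}

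We follow the notation of \cite{BKM}. The scalar field is $\F=\R$ or $\C$, and $q$ is always the exponent conjugate to $p$.

\subsection{Groupoid Banach algebras}
Let $\G$ be an \'etale groupoid with locally compact Hausdorff unit space $X$, and let $\LL$ be a Fell line bundle over $\G$, with $\LL|_X=X\times\F$. A \emph{bisection} is a set on which $r$ and $d$ are injective. The open bisections form an inverse semigroup $\Bis(\G)$, and those over which $\LL$ is trivial form an inverse subsemigroup $S(\LL)$. The $*$-algebra $\Cc(\G,\LL)$ is spanned by the spaces $C_c(U,\LL)$, $U\in\Bis(\G)$, whose elements are extended by zero.

The letter $S$ denotes an inverse subsemigroup of $\Bis(\G)$ that contains $X$ and covers $\G$. The algebra $F^S(\G,\LL)$ is the completion of $\Cc(\G,\LL)$ in the norm
\[
\|f\|_{\max}^S:=\inf\Big\{\sum_{k=1}^n\|f_k\|_\infty: f=\sum_{k=1}^nf_k,\ f_k\in C_c(U_k,\LL),\ U_k\in S\Big\}.
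\]
We omit $S$ when $S=\Bis(\G)$. \emph{Representations} are contractive homomorphisms. So a representation of $F^S(\G,\LL)$ amounts to a homomorphism on $\Cc(\G,\LL)$ that is $\|\cdot\|_\infty$-contractive on $C_c(U,\LL)$ for all $U\in S$.

We call $S$ \emph{adapted} if $S\subseteq S(\LL)$ and $S$ is closed under taking open subsets. For any $S$, the semigroup $S_0$ of those members of $S(\LL)$ that lie in a member of $S$ is adapted, and
\begin{equation}\label{eq:S0}
\|\cdot\|_I\leq\|\cdot\|_{\max}^S\leq\|\cdot\|_{\max}^{S_0}.
\end{equation}

The \emph{full $L^p$-norm} $\|f\|_{L^p}$ is the supremum of $\|\psi(f)\|$ over all $S$ and all representations $\psi$ of $F^S(\G,\LL)$ on spaces $L^p(\mu)$ such that $\psi(C_c(X)^+)$ consists of positive operators.

\begin{prop}[{\cite[Propositions 5.1, 5.10 and Theorem 5.13]{BKM}}]\label{prop:BKM}
Let $f\in\Cc(\G,\LL)$ and $p\in[1,\infty]$.
\begin{enumerate}
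\item $\|f^*\|_{L^q}=\|f\|_{L^p}\leq\|f\|_I$.
\item $\|f\|_{L^1}=\|f\|_{d_*}$ and $\|f\|_{L^\infty}=\|f\|_{r_*}$. These norms are attained in the regular representations on $\ell^1(\G,\LL)$ and $\ell^\infty(\G,\LL)$.
\item If $\F=\C$ or $p=2$, positivity can be omitted from the definition of $\|f\|_{L^p}$.
\item If $p<\infty$, it suffices to use non-degenerate representations for which $\mu$ is localizable and $C_0(X)$ acts by multiplication operators.
\end{enumerate}
\end{prop}

\subsection{Operators on $L^p$-spaces}
Let $\mu$ be localizable. A \emph{composition operator} $T$ is a normal $*$-isomorphism $eL^\infty(\mu)\to e'L^\infty(\mu)$, where $e,e'$ are indicator functions. We extend it by zero on $(1-e)L^\infty(\mu)$, and then to the algebra $L^0(\mu)$ of all measurable functions. Its \emph{derivative} is the function $D\geq0$, with the same support as $e'$, such that $\int D\,T\xi\,d\mu=\int e\xi\,d\mu$ for $\xi\geq0$. If $\omega$ has the same support as $e'$, the operator $\omega T$ determines $\omega$ and $T$. We use the following classical facts, for $1\leq p<\infty$.
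\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} (Banach--Lamperti.) If $p\neq2$ and an operator maps $eL^p(\mu)$ isometrically onto $e'L^p(\mu)$ and vanishes on $(1-e)L^p(\mu)$, then it equals $\omega D^{1/p}T$ with $|\omega|=e'$, see \cite[Proposition 2.5]{BKM}.
\item\label{F2} Ranges of contractive projections on $L^p$-spaces, and ultraproducts of $L^p$-spaces, are isometric to $L^p$-spaces. Every $L^p$-space can be realized over a direct sum of finite measures. See \cite{Lacey}, \cite{Hein}.
\item\label{F3} If $p\neq2$ and a projection $P$ on $L^p(\mu)$ satisfies $\|\xi\|^p=\|P\xi\|^p+\|\xi-P\xi\|^p$ for all $\xi$, then $P$ is multiplication by an indicator function \cite[Proposition 4.9]{Beh}.
\item\label{F4} (Pe\l czy\'nski.) Bounded operators from a space $C_0(U)$ into a Banach space that does not contain $c_0$, such as $L^p(\mu)$, are weakly compact \cite[Section VI.2]{DU}.
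\end{enumerate}

\subsection{Borel extensions}
Let $S$ be adapted. For $U\in S$ let $\B(U,\LL)$ be the space of bounded Borel sections vanishing off $U$. A continuous unitary section over $U$ identifies it with the space $\B(U)$ of bounded Borel functions. The span $\B^S(\G,\LL)$ of these spaces is a $*$-algebra under convolution. The next two lemmas are variants of \cite[Proposition 4.30]{BKM}.

\begin{lem}\label{lem:functional}
Every $\|\cdot\|_{\max}^S$-contractive functional $\varphi$ on $\Cc(\G,\LL)$ has a unique linear extension $\widetilde\varphi$ to $\B^S(\G,\LL)$ that is given by a finite Radon measure on each $\B(U,\LL)\cong\B(U)$, $U\in S$. The total variations $\nu_U$ of these measures satisfy $\nu_U(U)\leq1$, and $\nu_U=\nu_V$ on $U\cap V$.
\end{lem}
\begin{proof}
The Riesz representation theorem extends $\varphi|_{C_c(U,\LL)}$ to a functional $\varphi_U$ on $\B(U,\LL)$ given by a Radon measure of norm at most $1$. By the uniqueness in that theorem, $\varphi_U$ and $\nu_U$ do not depend on the unitary section, and they agree with $\varphi_V$ and $\nu_V$ over $U\cap V$. Let $b=\sum_{j=1}^nb_j$ with $b_j\in\B(U_j,\LL)$, and put $Y_i:=U_i\setminus\bigcup_{j<i}U_j$. Since $1_{Y_i}b_j$ is supported in $U_i\cap U_j$,
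\[
\sum_j\varphi_{U_j}(b_j)=\sum_{i,j}\varphi_{U_j}(1_{Y_i}b_j)=\sum_i\varphi_{U_i}(1_{Y_i}b).
\]
This vanishes if $b=0$. So $\widetilde\varphi(b):=\sum_j\varphi_{U_j}(b_j)$ is well defined.
\end{proof}

\begin{lem}\label{lem:extension}
Let $\psi$ be a representation of $F^S(\G,\LL)$ on $E=L^p(\mu)$, $p<\infty$. There is a homomorphism $\widetilde\psi:\B^S(\G,\LL)\to B(E)$ such that, for all $\xi\in E$ and $\eta\in E'$, the functional $\langle\widetilde\psi(\cdot)\xi,\eta\rangle$ is the extension of $\langle\psi(\cdot)\xi,\eta\rangle$ from Lemma~\ref{lem:functional}. In particular, $\|\widetilde\psi(b)\|\leq\|b\|_\infty$ for $b\in\B(U,\LL)$, $U\in S$.
\end{lem}
\begin{proof}
By \ref{F4}, the bidual of the map $C_0(U,\LL)\ni f\mapsto\psi(f)\xi$ takes values in $E$. This defines a linear map $\widetilde\psi$ with the required coefficients. Consider the equality
\[
\langle\widetilde\psi(b)\widetilde\psi(b')\xi,\eta\rangle=\langle\widetilde\psi(b*b')\xi,\eta\rangle,\qquad b\in\B(U,\LL),\ b'\in\B(V,\LL).
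\]
In each variable separately, both sides are given by Radon measures. They agree for continuous compactly supported $b$ and $b'$. Hence they agree for all $b$ and such $b'$, and then for all $b$ and $b'$.
\end{proof}

In this situation we write $\pi:=\widetilde\psi|_{\B(X)}$, and $P_A:=\pi(1_A)$ for Borel sets $A\subseteq X$. Note that $\psi(f)=P_X\psi(f)P_X$, and that $P_X=1$ if $\psi$ is non-degenerate.

\section{Hahn's algebra is universal}\label{sec:hahn}

By Lemma~\ref{lem:functional}, the norm dual to $\|\cdot\|_{\max}$ measures how much mass a measure can put on one bisection. We view $\G$ as a bipartite multigraph on two copies of $X$, in which bisections are matchings, and establish the corresponding min--max theorem.

\subsection{Egerv\'ary's theorem for Borel bisections}
Let $U_1,\dots,U_n\in\Bis(\G)$, $Y:=\bigcup_iU_i$ and $Y_i:=U_i\setminus\bigcup_{j<i}U_j$. A finite Borel measure $\lambda$ on $X$ lifts to the measure
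\[
r^*\lambda(B):=\sum_i\lambda\big(r(B\cap Y_i)\big)=\int_X\#\big(B\cap r^{-1}(x)\big)\,d\lambda(x)
\]
on $Y$. We define $d^*\lambda$ in the same way.

\begin{prop}\label{prop:egervary}
Let $\nu$ be a finite positive Borel measure on $Y$ with $\nu(M)\leq1$ for every Borel bisection $M\subseteq Y$. For every $\varepsilon>0$ there are positive Borel measures $\lambda,\kappa$ on $X$ such that
\[
\nu\leq r^*\lambda+d^*\kappa\qquad\text{and}\qquad\lambda(X)+\kappa(X)\leq1+2\varepsilon.
\]
\end{prop}
\begin{proof}
For a finite positive measure $\lambda$ on $X$ define signed measures on $X$ by
\[
\sigma_0:=0,\qquad\sigma_i(A):=(\nu-r^*\lambda)\big(Y_i\cap d^{-1}(A)\big),\quad i=1,\dots,n.
\]
Let $\kappa_\lambda:=\sigma_0\vee\dots\vee\sigma_n$ in the lattice of finite signed measures. Then $\nu\leq r^*\lambda+d^*\kappa_\lambda$, and $\kappa_\lambda$ decreases when $\lambda$ increases.

Call a pair $(M,\lambda)$ \emph{admissible} if $M\subseteq Y$ is a Borel bisection, $\lambda$ is concentrated on $r(M)$, and
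\begin{equation}\label{eq:slack}
r^*\lambda+d^*\kappa_\lambda\leq(1+\varepsilon)\nu\quad\text{on Borel subsets of }M.
\end{equation}
The pair $(\emptyset,0)$ is admissible. Evaluating \eqref{eq:slack} on $M$ gives
\begin{equation}\label{eq:matched}
\lambda(X)+\kappa_\lambda(d(M))\leq1+\varepsilon.
\end{equation}
So we may fix an admissible pair $(M,\lambda)$ such that $\lambda'(X)<\lambda(X)+\varepsilon^2/n$ for every admissible pair $(M',\lambda')$. Put $\kappa:=\kappa_\lambda$. In view of \eqref{eq:matched}, it remains to prove that $\kappa(X\setminus d(M))\leq\varepsilon$.

Hahn decompositions give a Borel partition $X=X_0\sqcup\dots\sqcup X_n$ with $\kappa=\sigma_i$ on $X_i$. Fix $i\geq1$ and put $N_i:=Y_i\cap d^{-1}(X_i\setminus d(M))$. Then
\begin{equation}\label{eq:tight}
r^*\lambda+d^*\kappa=\nu\ \text{ on }N_i,\qquad\kappa(X_i\setminus d(M))=(\nu-r^*\lambda)(N_i)\leq\nu(N_i).
\end{equation}
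Define
\[
M':=N_i\cup\big(M\setminus r^{-1}(r(N_i))\big),\qquad\lambda':=\lambda+\varepsilon\,r_*(\nu|_{N_i}).
\]
Since $d(N_i)\cap d(M)=\emptyset$, the set $M'$ is a Borel bisection. The measure $\lambda'$ is concentrated on $r(M')=r(M)\cup r(N_i)$, and $\kappa_{\lambda'}\leq\kappa$. On $N_i$ we have $r^*\lambda'=r^*\lambda+\varepsilon\nu$, so there \eqref{eq:slack} holds for $\lambda'$ by \eqref{eq:tight}. On $M'\setminus N_i\subseteq M$ we have $r^*\lambda'=r^*\lambda$, so there it is inherited from $(M,\lambda)$.

Thus $(M',\lambda')$ is admissible, which forces $\varepsilon\nu(N_i)<\varepsilon^2/n$. As $\kappa(X_0)=0$, \eqref{eq:tight} gives $\kappa(X\setminus d(M))\leq\sum_{i=1}^n\nu(N_i)<\varepsilon$.
\end{proof}

\subsection{The maximal norm}
\begin{defn}\label{defn:joins}
We say that $S$ \emph{has compact joins} if the following holds. Whenever $K_i\subseteq U_i\in S$, $i=1,\dots,n$, are compact sets with pairwise disjoint ranges and pairwise disjoint domains, the union $\bigcup_iK_i$ lies in a member of $S$.
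\end{defn}

Since $X$ is Hausdorff, such sets $K_i$ have open neighbourhoods $V_i\subseteq U_i$ with pairwise disjoint ranges and pairwise disjoint domains. Then $\bigcup_iV_i\in\Bis(\G)$, and $\LL$ is trivial over this union if it is trivial over each $U_i$. Hence $\Bis(\G)$ and $S(\LL)$ have compact joins, and if $S$ has compact joins, so does $S_0$. If $\G$ is ample, the compact open bisections together with $X$ give another example.

\begin{thm}\label{thm:hahn}
If $S$ has compact joins, then $\|f\|_{\max}^S=\|f\|_I$ for all $f\in\Cc(\G,\LL)$. In particular,
\[
F(\G,\LL)=F^{S(\LL)}(\G,\LL)=F_I(\G,\LL)\quad\text{isometrically}.
\]
If $S$ is also adapted, then the extensions in Lemmas~\ref{lem:functional} and~\ref{lem:extension} are $\|\cdot\|_I$-contractive on $\B^S(\G,\LL)$.
\end{thm}
\begin{proof}
By \eqref{eq:S0} we may assume that $S$ is adapted. Let $\varphi$ be a $\|\cdot\|_{\max}^S$-contractive functional. By the Hahn--Banach theorem, all assertions follow once we show that $|\widetilde\varphi(b)|\leq\|b\|_I$ for $b\in\B^S(\G,\LL)$.

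Choose $U_1,\dots,U_n\in S$ such that $b$ vanishes off $Y=\bigcup_iU_i$. Put $\nu:=\sum_i\nu_{U_i}|_{Y_i}$, with $Y_i$ as above. Then
\[
|\widetilde\varphi(b)|\leq\sum_i|\widetilde\varphi(1_{Y_i}b)|\leq\int_Y|b|\,d\nu.
\]
Let $M\subseteq Y$ be a Borel bisection. Compact sets $K_i\subseteq M\cap Y_i$ have pairwise disjoint ranges and pairwise disjoint domains, so they all lie in one $V\in S$. By Lemma~\ref{lem:functional}, $\sum_i\nu(K_i)=\sum_i\nu_V(K_i)\leq1$. Inner regularity of the measures $\nu_{U_i}$ gives $\nu(M)\leq1$.

So Proposition~\ref{prop:egervary} applies, and for every $\varepsilon>0$ we get
\[
\int_Y|b|\,d\nu\leq\int_X\sum_{r(\gamma)=x}|b(\gamma)|\,d\lambda(x)+\int_X\sum_{d(\gamma)=x}|b(\gamma)|\,d\kappa(x)\leq(1+2\varepsilon)\|b\|_I.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:hahn}
Let $B$ be any Banach algebra.
\begin{enumerate}
\item A linear map $\Cc(\G,\LL)\to B$ is $\|\cdot\|_I$-contractive if and only if it is $\|\cdot\|_\infty$-contractive on $C_c(U,\LL)$ for every $U\in S(\LL)$.
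\item Let $(\alpha,u)$ be the twisted action of $S(\LL)$ on $C_0(X)$ from \cite[Lemma 4.17]{BKM}. Then $F_I(\G,\LL)\cong C_0(X)\rtimes_{(\alpha,u)}S(\LL)$ isometrically. Integration is a bijection from the $B'$-normalized covariant representations of $(\alpha,u)$ in $B$ onto the representations of $F_I(\G,\LL)$ in $B$.
\item The regular representation of $F(\G,\LL)$ on $\ell^1(\G,\LL)\oplus\ell^\infty(\G,\LL)$ is isometric.
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) restates Theorem~\ref{thm:hahn}. Item (2) holds for $F^{S(\LL)}(\G,\LL)$ by \cite[Theorem 4.25 and Corollary 4.26]{BKM}. Item (3) holds for $F_I(\G,\LL)$ by Proposition~\ref{prop:BKM}(2).
\end{proof}

\begin{rem}
By (3), the universal algebra $F(\G,\LL)$ is a reduced groupoid Banach algebra in the sense of \cite{BKM2}, with no amenability assumption. So the simplicity criteria of that paper apply to it. Some hypothesis on $S$ is needed in Theorem~\ref{thm:hahn}, see Example~\ref{ex:sharp}.
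\end{rem}

\section{Interpolation of full $L^p$-operator algebras}\label{sec:interp}

In this section $S=S(\LL)$. We fix continuous unitary sections $c_U$ over $U\in S$, with $c_U=1_U$ for $U\subseteq X$. For $a\in\B(X)$ we put
\[
\alpha_U(a):=c_U*a*c_U^*,\qquad u(U,V):=c_U*c_V*c_{UV}^*.
\]
So $\alpha_U$ transports functions from $d(U)$ to $r(U)$, and $u(U,V)\in\B(X)$ has modulus $1_{r(UV)}$.

\subsection{Spatial systems}
The following notion is a Borel counterpart of the spatial covariant triples of \cite{BKM}.

\begin{defn}
A \emph{spatial system} consists of a localizable measure $\mu$, a unital $*$-homomorphism $\rho:\B(X)\to L^\infty(\mu)$, and operators $w_U=\omega_UT_U$ on $L^0(\mu)$, $U\in S$. Here $T_U$ is a composition operator from $\rho(1_{d(U)})L^\infty(\mu)$ onto $\rho(1_{r(U)})L^\infty(\mu)$, and $|\omega_U|=\rho(1_{r(U)})$. We require that
\begin{equation}\label{eq:cov}
\begin{gathered}
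w_U\rho(a)=\rho(\alpha_U(a))w_U,\qquad w_Uw_V=\rho(u(U,V))w_{UV},\\
w_U=\rho(1_U)\quad\text{if }U\subseteq X.
\end{gathered}
\end{equation}
The system is \emph{measure preserving} if the derivative $D_U$ of $T_U$ equals $\rho(1_{r(U)})$ for all $U$.
\end{defn}

Relations \eqref{eq:cov} imply $T_U(\rho(a))=\rho(\alpha_U(a))$ and $T_UT_V=T_{UV}$, and hence the chain rule $D_UT_U(D_V)=D_{UV}$. So for each $p\in[1,\infty]$ the contractions $v_U:=D_U^{1/p}w_U$ on $L^p(\mu)$ also satisfy \eqref{eq:cov}. They integrate to a homomorphism
\[
\Psi_p:\B^S(\G,\LL)\to B(L^p(\mu)),\qquad\Psi_p(a*c_U)=\rho(a)v_U,
\]
cf.\ \cite[Proposition 4.29]{BKM}. Indeed, for open $V\subseteq U$ we have $\rho(1_{r(V)})v_U=\rho(u(r(V),U))v_V$. So these formulas agree on overlaps and glue as in Lemma~\ref{lem:functional}. By the definition of the full norm, $\|\Psi_p(f)\|\leq\|f\|_{L^p}$ for $f\in\Cc(\G,\LL)$.

\begin{lem}\label{lem:spatial}
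For $1<p<\infty$, the norm $\|f\|_{L^p}$ is the supremum of $\|\Psi_p(f)\|$ over all spatial systems.
\end{lem}
\begin{proof}
Let $\psi$ be as in Proposition~\ref{prop:BKM}(4). It is $\|\cdot\|_I$-contractive, so Lemma~\ref{lem:extension} applies. The homomorphism $\pi$ and the operators $v_U:=\widetilde\psi(c_U)$ satisfy \eqref{eq:cov}. Moreover, $v_U$ maps the range of $P_{d(U)}$ isometrically onto the range of $P_{r(U)}$, and vanishes on the kernel of $P_{d(U)}$.

\emph{The case $p\neq2$.} Multiplication operators commute with $\pi(C_c(X))$, and so with $\pi(\B(X))$ by the uniqueness in Lemma~\ref{lem:functional}. Hence $\pi$ takes values in $L^\infty(\mu)$. By \ref{F1}, $v_U=\omega_UD_U^{1/p}T_U$. The relations for $v_U$ force $T_UT_V=T_{UV}$, so the chain rule holds and the derivatives cancel from them. Thus $\pi$ and $\omega_UT_U$ form a spatial system with $\Psi_p=\widetilde\psi$.

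\emph{The case $p=2$.} Now $v_U$ need not be a weighted composition operator, as the case of a group shows. We embed the Hilbert space $H$ of $\psi$ into a spatial system.

Let $\A$ be the weakly closed algebra generated by the orthogonal projections $P_A$. A maximal family of vectors with orthogonal supports in $\A$ identifies $\A$ with $L^\infty(Y,\lambda)$, where $\lambda$ is a direct sum of finite measures, and spans a copy of $L^2(Y,\lambda)$ in $H$. Splitting its complement into cyclic subspaces, we get
\[
H=\bigoplus_{j\in J}L^2(Y_j,\lambda),\qquad Y_j\subseteq Y,\qquad Y_0=Y\ \text{ for an index }0\in J.
\]
Put $[\xi,\eta]:=\sum_j\xi_j\overline{\eta_j}\in L^1(\lambda)$. The maps $\theta_U(a):=v_Uav_U^*$ are composition operators on $\A$ with $\theta_U\theta_V=\theta_{UV}$. Let $D_U$ be their derivatives. Integrating against $\theta_U(a)$, $a\in\A$, shows that
\begin{equation}\label{eq:gram}
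[v_U\xi,v_U\eta]=D_U\,\theta_U([\xi,\eta]).
\end{equation}

Let $(g_j)_{j\in J}$ be independent standard $\F$-valued Gaussian variables, with joint law $\mathbb P$. The map $G\xi:=\sum_j\xi_j\otimes g_j$ is an $\A$-linear isometry $H\to L^2(\lambda\times\mathbb P)$. Let $\M\subseteq L^\infty(\lambda\times\mathbb P)$ be the weakly closed algebra generated by $\A$ and the bounded Borel functions of all $G\xi$. For $a\in\A\cap L^1(\lambda)$ and bounded Borel $\Phi:\F^k\to\F$, put
\[
T_U\big(a\,\Phi(G\xi_1,\dots,G\xi_k)\big):=\theta_U(a)\,\Phi\big(D_U^{-1/2}Gv_U\xi_1,\dots,D_U^{-1/2}Gv_U\xi_k\big).
\]
For fixed $y\in Y$, the law of $(G\xi_1,\dots,G\xi_k)$ is determined by the matrix $([\xi_l,\xi_m](y))_{l,m}$. So \eqref{eq:gram} gives $\int D_U\,T_Uz=\int P_{d(U)}z$ for each generator $z$ as above. The formula for $T_U$ respects products and conjugation. Applying the integral identity to $|z|^2$, for linear combinations $z$ of generators, we see that $T_U$ is well defined. It also follows that $T_U$ extends to a normal $*$-homomorphism on $\M$ that is injective on $P_{d(U)}\M$ and has derivative $D_U$. Its range is $P_{r(U)}\M$, because $v_UH=P_{r(U)}H$ and $D_U$ is affiliated with $\A$. By the chain rule,
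\begin{equation}\label{eq:gauss}
T_U(G\xi)=D_U^{-1/2}Gv_U\xi,\qquad T_UT_V(G\xi)=\pi(u(U,V))\,T_{UV}(G\xi).
\end{equation}

It remains to move the twist into a weight. Let $s:=g_0/|g_0|$. Over each finite summand $Y'$ of $Y$, the function $s$ is the phase of $G1_{Y'}$, where $1_{Y'}\in L^2(Y_0,\lambda)$. Hence $s\in\M$, and $T_UT_Vs=\pi(u(U,V))T_{UV}s$ by \eqref{eq:gauss}. Put $\iota\xi:=\overline s\,G\xi$, and let $\M_0\subseteq\M$ be generated by $\A$ and the bounded Borel functions of all $\iota\xi$. The function $\omega_U:=\overline s\,T_Us$ is the disjoint sum of the phases of the functions $\iota v_U1_{Y'}$, so it lies in $\M_0$. By \eqref{eq:gauss},
\begin{equation}\label{eq:intertwine}
\iota v_U\xi=\omega_UD_U^{1/2}T_U(\iota\xi),\qquad T_UT_V(\iota\xi)=T_{UV}(\iota\xi).
\end{equation}
Thus each $T_U$ preserves $\M_0$, and $T_UT_V=T_{UV}$ on $\M_0$. For $U\subseteq X$, $T_U$ is multiplication by $P_U$. It follows that the operators $w_Uz:=\omega_UT_Uz=\overline s\,T_U(sz)$, $z\in\M_0$, satisfy \eqref{eq:cov} with $\rho=\pi$. So they form a spatial system for the restriction of $\lambda\times\mathbb P$ to $\M_0$. By \eqref{eq:intertwine}, the isometry $\iota$ intertwines $\psi$ and $\Psi_2$. Hence $\|\psi(f)\|\leq\|\Psi_2(f)\|$.
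\end{proof}

\begin{lem}\label{lem:maharam}
For every spatial system there is a measure preserving one whose representations $\widehat\Psi_p$ satisfy $\|\Psi_p(f)\|\leq\|\widehat\Psi_p(f)\|$ for all $f$ and all $p<\infty$.
\end{lem}
\begin{proof}
We may assume that $\mu$ is a direct sum of finite measures. Let $\widehat\mu$ be the product of $\mu$ with $e^t\,dt$ on $\R$. Composing $T_U\otimes\mathrm{id}$ with a shear gives composition operators $\widehat T_U$ such that
\[
\widehat T_U(\xi\otimes\phi)=T_U\xi\cdot\phi(t-\log D_U).
\]
They preserve $\widehat\mu$, because $\int\phi(t-\log D_U)e^t\,dt=D_U\int\phi(t)e^t\,dt$. By the chain rule, $\widehat T_U\widehat T_V=\widehat T_{UV}$. So $\rho\otimes1$ and $\widehat w_U:=\omega_U\widehat T_U$ form a measure preserving spatial system.

The functions $\phi_n(t):=(2n)^{-1/p}e^{-t/p}1_{[-n,n]}(t)$ are unit vectors in $L^p(e^t\,dt)$. For $\xi\in L^p(\mu)$ we have
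\[
\widehat w_U(\xi\otimes\phi_n)=v_U\xi\cdot(2n)^{-1/p}e^{-t/p}1_{[-n,n]}(t-\log D_U).
\]
Therefore
\[
\|\widehat w_U(\xi\otimes\phi_n)-v_U\xi\otimes\phi_n\|_p^p=\int|v_U\xi|^p\min\{2,|\log D_U|/n\}\,d\mu\longrightarrow0.
\]
Hence $\|\widehat\Psi_p(f)(\xi\otimes\phi_n)\|_p\to\|\Psi_p(f)\xi\|_p$.
\end{proof}

\subsection{The Riesz--Thorin inequality and the Schur test}

\begin{thm}\label{thm:RT}
There is a measure preserving spatial system with $\|\Psi_p(f)\|=\|f\|_{L^p}$ for all $f\in\Cc(\G,\LL)$ and all $p\in[1,\infty]$. Consequently,
\[
\|f\|_{L^p}\leq\|f\|_{L^{p_0}}^{1-\theta}\|f\|_{L^{p_1}}^\theta
\]
whenever $p_0,p_1\in[1,\infty]$, $\theta\in(0,1)$ and $1/p=(1-\theta)/p_0+\theta/p_1$.
\end{thm}
\begin{proof}
For each $p\in(1,\infty)$, each $f$ and each $n\in\mathbb N$, Lemmas~\ref{lem:spatial} and~\ref{lem:maharam} give a measure preserving system with $\|\Psi_p(f)\|>\|f\|_{L^p}-1/n$. After choosing unit vectors in the fibres of $\LL$, the regular representations also come from a measure preserving system, for the counting measure on $\G$. This system attains the norms for $p=1,\infty$. The direct sum of all these systems has the required property.

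In a measure preserving system, the operators $\Psi_p(f)$ are restrictions of one operator on $L^0(\mu)$. So the Riesz--Thorin theorem applies. It is valid for real scalars too, since complexification does not change the norm of an operator $L^p\to L^p$.
\end{proof}

\begin{cor}
The function $p\mapsto\|f\|_{L^p}$ is continuous on $[1,\infty]$. For non-empty $P\subseteq[1,\infty]$, the norm $\sup_{p\in P}\|f\|_{L^p}$ of the algebra $F^P(\G,\LL)$ from \cite{BKM2} equals $\max\{\|f\|_{L^{\inf P}},\|f\|_{L^{\sup P}}\}$.
\end{cor}
\begin{proof}
The norm is a convex function of $1/p$. So it is continuous in the interior and upper semicontinuous at the endpoints. The regular representation gives $\|f\|_{L^p}\geq(\sum_{d(\gamma)=x}|f(\gamma)|^p)^{1/p}$ for all $x\in X$. This yields lower semicontinuity at $p=1$, and by duality at $p=\infty$. The second claim follows from convexity and continuity.
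\end{proof}

By a \emph{weight} we mean a bounded Borel function $\tau:\G\to(0,\infty)$ with $1/\tau$ bounded.

\begin{thm}\label{thm:schur}
For $1<p<\infty$ and $f\in\Cc(\G,\LL)$,
\[
\|f\|_{L^p}\leq N_p(f):=\inf\big\{\|\tau^{1/q}f\|_{d_*}^{1/p}\,\|\tau^{-1/p}f\|_{r_*}^{1/q}:\tau\text{ is a weight}\big\}.
\]
Equality holds if the twist is trivial and $f\geq0$.
\end{thm}
\begin{proof}
Write $f=\sum_{i=1}^na_i*c_{U_i}$, where $a_i\in\B(r(U_i))$ and the summands have disjoint supports. On the support of $f$, a weight $\tau$ amounts to a tuple of functions $\tau_i\in\B(X)$ that are bounded below by positive constants. Put
\[
A_\tau:=\sum_i\alpha_{U_i^{-1}}\big(|a_i|\tau_i^{1/q}\big),\qquad B_\tau:=\sum_i|a_i|\tau_i^{-1/p}.
\]
Then $\|A_\tau\|_\infty=\|\tau^{1/q}f\|_{d_*}$ and $\|B_\tau\|_\infty=\|\tau^{-1/p}f\|_{r_*}$. In the system from Theorem~\ref{thm:RT}, H\"older's inequality gives
\[
\Big|\int(\Psi_p(f)\xi)\,\eta\,d\mu\Big|\leq\sum_i\int\rho(|a_i|)\,|T_{U_i}\xi|\,|\eta|\,d\mu
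\leq\Big(\int\rho(A_\tau)|\xi|^p\,d\mu\Big)^{1/p}\Big(\int\rho(B_\tau)|\eta|^q\,d\mu\Big)^{1/q}.
\]
Hence $\|f\|_{L^p}\leq N_p(f)$.

Now let the twist be trivial, $c_U=1_U$ and $f\geq0$, and put $N:=N_p(f)$. The functions $A_\tau$ and $B_\tau$ are convex in $\log\tau$. So the set of pairs $(A,B)\in\B(X,\R)^2$ that dominate some $(A_\tau,B_\tau)$ is convex. It is disjoint from the open convex set $\{\sup A<N,\ \sup B<N\}$. Separating these sets, we get positive functionals $\lambda,\kappa\in\B(X)'$ with
\begin{equation}\label{eq:separation}
\|\lambda\|+\|\kappa\|=1,\qquad\lambda(A_\tau)+\kappa(B_\tau)\geq N\quad\text{for all }\tau.
\end{equation}
By Kakutani's theorem, $\B(X)'=L^1(\mu)$ and $\B(X)''=L^\infty(\mu)$ for a localizable $\mu$. The canonical embedding $\rho:\B(X)\to L^\infty(\mu)$ and the maps $w_U=T_U:=\alpha_U''$ form a spatial system. Putting $\lambda_i:=D_{U_i}T_{U_i}\lambda$, we can rewrite \eqref{eq:separation} as
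\[
N\leq\sum_i\int\rho(a_i)\big(\rho(\tau_i)^{1/q}\lambda_i+\rho(\tau_i)^{-1/p}\kappa\big)\,d\mu.
\]
By Kaplansky's density theorem, we may replace $\rho(\tau_i)$ by any positive invertible element of $L^\infty(\mu)$. Take the pointwise minimizer with values in $[1/k,k]$, and let $k\to\infty$. We have $\inf_{t>0}(t^{1/q}x+t^{-1/p}y)=(px)^{1/p}(qy)^{1/q}$ for $x,y\geq0$. So monotone convergence gives
\[
N\leq\sum_i\int\rho(a_i)(p\lambda_i)^{1/p}(q\kappa)^{1/q}\,d\mu=\int(\Psi_p(f)\xi)\,\eta\,d\mu,
\]
where $\xi:=(p\lambda)^{1/p}$ and $\eta:=(q\kappa)^{1/q}$. By Young's inequality, $\|\xi\|_p\|\eta\|_q\leq\|\lambda\|+\|\kappa\|=1$. Thus $N\leq\|\Psi_p(f)\|\leq\|f\|_{L^p}$.
\end{proof}

\section{Representations on real $L^p$-spaces}\label{sec:real}

From now on $\F=\R$. The projections $P_A$ need not be multiplication operators, because a real $L^p$-space can have bicontractive projections that mix points in pairs, see \cite{BL} and \cite[Example 2.14]{BKM}. The next lemma, which is close to the structure theory in \cite{BL}, says that three summands never overlap.

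\begin{lem}\label{lem:triple}
Let $p\in[1,\infty)\setminus\{2\}$ and let $\mu$ be localizable. Let $Q_1,\dots,Q_n$ be mutually orthogonal idempotents on $L^p(\mu)$ with sum $1$, such that all operators $\sum_i\pm Q_i$ are contractive. If $\xi_i$ is in the range of $Q_i$, then $\xi_i\xi_j\xi_k=0$ almost everywhere for distinct $i,j,k$.
\end{lem}
\begin{proof}
Consider the indices $1,2,3$. By \ref{F1}, the involutive isometry $R_i:=1-2Q_i$ has the form $m_iT_i$, where $T_i$ is an automorphism of $L^0(\mu)$ and $m_i$ vanishes nowhere. We have $R_i\xi_i=-\xi_i$ and $R_i\xi_j=\xi_j$ for $j\neq i$. So for $i,j\in\{1,2\}$ we get $T_i(\xi_j\xi_3)=\pm m_i^{-2}\xi_j\xi_3$, with the minus sign exactly when $i=j$.

The set $\{\xi_1\xi_2\xi_3\neq0\}$ is the disjoint union of the four sets
\[
C_\epsilon:=\{\epsilon_1\xi_1\xi_3>0,\ \epsilon_2\xi_2\xi_3>0\},\qquad\epsilon\in\{\pm1\}^2.
\]
For $i=1,2$, the automorphism $T_i$ permutes these sets by changing the sign $\epsilon_i$. So the four terms in
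\[
0=4Q_1Q_2(1_{C_\epsilon}\xi_3)=(1-R_1-R_2+R_1R_2)(1_{C_\epsilon}\xi_3)
\]
have disjoint supports. Hence $1_{C_\epsilon}\xi_3=0$, and $C_\epsilon$ is null.
\end{proof}

\begin{thm}\label{thm:real}
Let $p\in[1,\infty]$, let $S$ be arbitrary, and let $\psi$ be any representation of $F^S(\G,\LL)$ on a real $L^p$-space. Then
\[
\|\psi(f)\|\leq2^{|1/p-1/q|}\,\|f\|_{L^p},\qquad f\in\Cc(\G,\LL).
\]
If $S=\Bis(\G)$ and every orbit of $\G$ has at least three points, then $\|\psi(f)\|\leq\|f\|_{L^p}$.
\end{thm}
\begin{proof}
The case $p=2$ is Proposition~\ref{prop:BKM}(3). If $p>2$, then $f\mapsto\psi(f^*)'$ is a representation on the dual space. This is an $L^q$-space, by Kakutani's theorem when $p=\infty$. So by Proposition~\ref{prop:BKM}(1) we may assume that $1\leq p<2$. Replacing $S$ by $S_0$, we can use Lemma~\ref{lem:extension}. Restricting to the range of $P_X$ and using \ref{F2}, we may assume that $P_X=1$ on $E=L^p(\mu)$, with $\mu$ localizable.

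\emph{Step 1: a new norm.} For a finite Borel partition $\Pi$ of $X$ put
\[
\|\xi\|_\Pi:=\Big(\sum_{A\in\Pi}\|P_A\xi\|^p\Big)^{1/p}.
\]
The operators $\sum_{A\in\Pi}\pm P_A$ are isometries. So $\|\xi\|^p$ is the average of $\int|\sum_A\pm P_A\xi|^p\,d\mu$ over all signs. By Lemma~\ref{lem:triple}, at almost every point at most two of the functions $P_A\xi$ are non-zero. Clarkson's inequalities for scalars,
\[
2^{p-2}(|s|^p+|t|^p)\leq\tfrac12\big(|s+t|^p+|s-t|^p\big)\leq|s|^p+|t|^p,
\]
now give $\|\xi\|\leq\|\xi\|_\Pi\leq2^{2/p-1}\|\xi\|$. Applying the first of these inequalities to each $P_A\xi$ shows that $\|\xi\|_\Pi$ increases under refinement of $\Pi$. Hence $\|\xi\|_\sharp:=\lim_\Pi\|\xi\|_\Pi$ is a norm with
\begin{equation}\label{eq:renorm}
\|\xi\|\leq\|\xi\|_\sharp\leq2^{1/p-1/q}\|\xi\|,\qquad\|\xi\|_\sharp^p=\|P_A\xi\|_\sharp^p+\|P_{X\setminus A}\xi\|_\sharp^p.
\end{equation}

\emph{Step 2: $\|\psi(f)\xi\|\leq\|f\|_{L^p}\|\xi\|_\sharp$.} Together with \eqref{eq:renorm}, this gives the first assertion.

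Let $p=1$. Then $m(A):=\|P_A\xi\|_\sharp$ is finitely additive, and $\|\pi(b)\xi\|\leq\int|b|\,dm$ for simple, and hence for all, $b\in\B(X)$. Write $f=\sum_ic_{U_i}*b_i$, where $U_i\in S$, $b_i\in\B(d(U_i))$, and the summands have disjoint supports. Then $\sum_i|b_i|\leq\|f\|_{d_*}$, so
\[
\|\psi(f)\xi\|\leq\sum_i\|\pi(b_i)\xi\|\leq\int\sum_i|b_i|\,dm\leq\|f\|_{d_*}\|\xi\|_\sharp.
\]

Let $1<p<2$. If $g\in C_c(U,\LL)$ and $U\in S$, then $P_A\psi(g)=\psi(g)P_{d(U\cap r^{-1}(A))}$. The sets $d(U\cap r^{-1}(A))$, $A\in\Pi$, are disjoint. Hence $\|\psi(g)\xi\|_\sharp\leq\|g\|_\infty\|\xi\|_\sharp$, so $\psi$ is a representation of $F^S(\G,\LL)$ on $E_\sharp:=(E,\|\cdot\|_\sharp)$.

We claim that $E_\sharp$ is an $L^p$-space. Each $(E,\|\cdot\|_\Pi)$ is the $\ell^p$-sum of the spaces $P_AE$, so it is an $L^p$-space by \ref{F2}. The same holds for their ultraproduct along an ultrafilter $\mathcal U$ that contains all tails of the directed set of partitions. The diagonal map embeds $E_\sharp$ isometrically into this ultraproduct. As $E$ is reflexive, the embedding has a left inverse that sends $(\xi_\Pi)$ to its weak limit $\xi$ along $\mathcal U$. This left inverse is contractive, because for every $\Pi_0$
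\[
\|\xi\|_{\Pi_0}\leq\lim_{\mathcal U}\|\xi_\Pi\|_{\Pi_0}\leq\lim_{\mathcal U}\|\xi_\Pi\|_\Pi.
\]
So the claim follows from \ref{F2}.

By \eqref{eq:renorm} and \ref{F3}, the projections $P_A$ act on this $L^p$-space as indicator functions. Thus $\psi(C_c(X)^+)$ consists of positive operators on it. By the definition of the full norm, $\|\psi(f)\xi\|_\sharp\leq\|f\|_{L^p}\|\xi\|_\sharp$.

\emph{Step 3: orbits with at least three points.} Here $S_0=S(\LL)$. It suffices to show that $P_AE$ and $P_BE$ have disjoint supports whenever $A\cap B=\emptyset$, since then $\|\cdot\|_\sharp=\|\cdot\|$.

Let $x\neq y$ in $X$. There is an arrow from $x$ to a point outside $\{x,y\}$. So there are $U\in S(\LL)$ and an open set $B\ni y$ such that $x\in A:=d(U)$, and the sets $A$, $A':=r(U)$ and $B$ are pairwise disjoint. Put $W:=\widetilde\psi(c_U+c_U^*)$ and $Q:=1-P_{A\cup A'}$. Then $W^2=P_{A\cup A'}$, and the operators $\pm W\pm Q$ are contractive by the last part of Theorem~\ref{thm:hahn}. So Lemma~\ref{lem:triple} applies to both triples
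\[
(P_A,\ P_{A'},\ Q)\qquad\text{and}\qquad\big(\tfrac12(P_{A\cup A'}+W),\ \tfrac12(P_{A\cup A'}-W),\ Q\big).
\]
Take $\xi\in P_AE$ and $\eta\in P_BE$, and put $\xi':=W\xi\in P_{A'}E$. We get $\xi\xi'\eta=0$ and $(\xi+\xi')(\xi-\xi')\eta=0$. Hence $\xi\eta=0$.

Let $K,L\subseteq X$ be disjoint compact sets. Finitely many rectangles $A\times B$ as above cover $K\times L$. Passing to the partitions of $K$ and $L$ generated by their sides, we see that $P_KE$ and $P_LE$ have disjoint supports. Finally, for any Borel set $A$, inner regularity and the Hahn--Banach theorem show that $P_A\xi$ lies in the closed span of the vectors $P_K\xi$ with $K\subseteq A$ compact. So disjointness passes to all pairs of disjoint Borel sets.
\end{proof}

\begin{ex}[Optimality]\label{ex:sharp}
Let $p\in[1,\infty]$, and consider the basis
\[
e_1:=2^{-1/p}(1,1,0),\qquad e_2:=2^{-1/p}(1,-1,0),\qquad e_3:=(0,0,1)
\]
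of the real space $\ell^p_3$. These vectors and their coordinate functionals have norm one. So the matrix units $e_{ij}$ of this basis are contractive. Changing signs of basis vectors gives signed permutations of the coordinates. By convexity, a diagonal matrix therefore acts with norm equal to its largest entry in modulus. Note that
\[
\|e_1+e_2\|=2^{1/q},\qquad\|e_1+e_3\|=2^{1/p}.
\]
\begin{enumerate}
\item Let $\G$ be the pair groupoid on $\{1,2,3\}$, and let $S$ consist of $X$, $\emptyset$ and the singletons. Letting matrices act in the above basis gives a representation $\psi$ of $F^S(\G)$. The matrix $f$ of the transposition $(2\,3)$ has $\|f\|_{L^p}=\|f\|_I=1$. But $\psi(f)$ exchanges $e_1+e_2$ and $e_1+e_3$, so $\|\psi(f)\|\geq2^{|1/p-1/q|}$. Thus the constant in Theorem~\ref{thm:real} is optimal, even if $\|f\|_{L^p}$ is replaced by $\|f\|_I$. In particular, $\|\cdot\|_{\max}^S\neq\|\cdot\|_I$.
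\item Let $\G$ be the pair groupoid on $\{1,2\}$, acting on the span $\ell^p_2$ of $e_1$ and $e_2$. Exchanging $e_1$ and $e_2$ is an isometry, so now $\psi$ is a representation of $F(\G)$. For $p<2$ take $f=e_{11}+e_{12}$. Then $\|f\|_{d_*}^{1/p}\|f\|_{r_*}^{1/q}=2^{1/q}$, while $\psi(f)(e_1+e_2)=2e_1$ gives $\|\psi(f)\|\geq2^{1/p}$. For $p>2$ take $f=e_{11}+e_{21}$. Then the bound equals $2^{1/p}$, while $\|\psi(f)e_1\|=2^{1/q}$. So the first inequality in \eqref{eq:BKM} fails by the factor $2^{|1/p-1/q|}$ also for $S=\Bis(\G)$.
\end{enumerate}
\end{ex}

\begin{rem}
Example~\ref{ex:sharp} shows that neither hypothesis can be dropped from the second part of Theorem~\ref{thm:real}, and that two-point orbits are a real obstruction. We do not determine here whether one-point orbits may be allowed.
\end{rem}

\end{document}
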